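\documentclass[pra,preprint]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bK}{{\bf K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{State diagram of $p$-bosons in a square bi-partite optical lattice beyond
the two-mode approximation: loss of the chiral state at low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-mode description of $p$-bosons in a square bi-partite optical lattice is
derived rigorously from the second-band many-body Hamiltonian, in the
thermodynamic limit and with all quasi momenta retained. For small chemical
potential $\mu$, uniformly in the bounded coupling $g$, the ground-state energy
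and the local state are given to leading order by a two-mode functional whose
couplings run with $g\ln(1/\mu)$. The known state diagram is the limit
$g\ln(1/\mu)\to0$. If the two band minima have different effective mass tensors,
the window of the chiral state, with relative phase $\pm\pi/2$, closes at an
explicit value of $g\ln(1/\mu)$. Beyond that value the bosons locally occupy a
single minimum even in the symmetric lattice, and the two second-order transitions
of the limiting energy are replaced by one first-order transition.
\end{abstract}
\maketitle

Bosons loaded into an excited Bloch band escape the no-node theorem and can
condense in a complex wave function. The best studied case is the second band of
the bi-partite square lattice \cite{Wirth}, which has two inequivalent minima, or
valleys. Mean-field theory predicts that repulsion populates both with relative
phase $\pm\pi/2$ \cite{MF,CW}, and this chiral state has been observed \cite{Exp}.
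Shchesnovich \cite{S} kept only the two Bloch modes at the minima and obtained a
quantum model of pair tunneling. Its ground state is the chiral coherent state
$C_\pi$ at small lattice asymmetry and one of the single-valley states $B_{1,2}$
at large asymmetry, with second-order transitions in between. In that model the
symmetric lattice is always chiral.

The aim here is to remove the two-mode truncation. In two dimensions, virtual
scattering of pairs into the discarded modes grows logarithmically at low energy,
and it screens collisions within a valley more strongly than collisions between
the valleys. We find the energy and the local state of the infinite lattice to
leading order in the chemical potential. One formula covers both the dense, weakly
coupled gas and the dilute gas at fixed coupling. It proves the diagram of Ref.
\cite{S} in the first regime and shows that it generically fails in the second.

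The closest earlier idea is due to Kolezhuk \cite{Kol}. He derived a
renormalization group flow for the coupling matrix of a multicomponent gas and
predicted that two species of unequal masses demix at low density in two
dimensions. Our matrix $\Gamma$ below solves a flow of that type. Similar ladder
sums are used for magnons with two minima \cite{Magnon}. These arguments are not
rigorous. For $p$-bosons, a one-loop study with the same isotropic dispersion in
both valleys found that quantum fluctuations enlarge the complex phase \cite{LYL},
and a study of thermal fluctuations found that phase stable \cite{Oka}. Monte Carlo
results for a tight-binding model are given in Ref. \cite{Heb}. Rigorous energy
asymptotics are known for one component in the plane \cite{LY2,FGJMO}, for trapped
three-dimensional mixtures \cite{MNO}, and for a lattice gas with one band minimum
\cite{MNW}. We know of no such result for two interconverting valleys, nor of an
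earlier prediction that the chiral window closes. The proof adapts three known
devices: squeezed trial states \cite{ESY}, Neumann boxes with superadditivity
\cite{LY3}, and screening of the interaction by completing a square with the
kinetic energy \cite{BFS}.

Choose coordinates along the lattice periods, so that the lattice is
$\mathbb{Z}^2$ and its cell has unit area, and measure energies in recoil units.
On a periodic $L\times L$ sample with $L$ even, the second-band Hamiltonian
[Eq.~(4) of Ref. \cite{S}] is
\begin{equation}
H=\sum_\bk E(\bk)b^\dagger_\bk b_\bk
+\frac g2\int\Psi^\dagger(\bx)^2\Psi(\bx)^2\,\rd^2\bx,\qquad
\Psi(\bx)=\frac1L\sum_\bk b_\bk\vp_\bk(\bx).
\label{H}
\end{equation}
The Bloch functions $\vp_\bk$ are normalized on one cell. The valleys are
$\bK_1=(\pi,0)$ and $\bK_2=(0,\pi)$. We write $\bk=\bK_j+\bq$, with $\bK_j$ the
nearer valley, and put $E_j=E(\bK_j)$ and $\vp_j=\vp_{\bK_j}$. Both $\vp_j$ are
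periodic with the supercell $S=[0,2)^2$. We assume:
\begin{itemize}
\item[(A)] $E(\bk)=E_j+\ve(\bk)$, where $\ve(\bk)\ge c|\bq|^2$ and
$\ve(\bk)=\bq\cdot M_j\bq+O(|\bq|^3)$ with $M_j>0$.
\item[(B)] The $\vp_j$ are real and lie in the Sobolev space $H^2(S)$, and
$\|\vp_\bk-\vp_j\|_{H^2(S)}\le C|\bq|$.
\item[(C)] The overlaps $\chi_{ij}=\int_{\rm cell}\vp_i^2\vp_j^2$ satisfy
$0<\chi_{12}<\sqrt{\chi_{11}\chi_{22}}$.
\end{itemize}
These conditions hold for any bounded real periodic potential whose second band
has just these two minima, of equal energy and with nondegenerate Hessians, and
touches no other band there. Indeed, (A) and (B) follow from analytic perturbation
theory and elliptic regularity. If (C) failed, one of $\vp_1$, $\vp_2$,
$\vp_1\pm\vp_2$ would vanish on an open set, and hence everywhere by unique
continuation. The conditions persist under small changes of the potential, since
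$E(-\bk)=E(\bk)$ pins the minima. Such a change is how $E_1-E_2$ is tuned. We
therefore let the band vary in the limit taken below, provided the constants are
uniform and $M_j$, $\chi_{ij}$ converge to values obeying (A) and (C).

We identify a symmetric $2\times2$ array $X_{ij}$ with the vector
$(X_{11},X_{22},\sqrt2X_{12})$, which has the same norm. For $z\in\mathbb{C}^2$
let $z^{(2)}$ be the array $z_iz_j$, and let $w(\bx)$ be the array $\vp_i\vp_j$.
Then $(z_1\vp_1+z_2\vp_2)^2=w\cdot z^{(2)}$. The product $\vp_1\vp_2$ changes sign
under a unit translation, so the mean of $ww^T$ over $S$ is
\begin{equation}
\hat\chi=\begin{pmatrix}\chi_{11}&\chi_{12}&0\\ \chi_{12}&\chi_{22}&0\\
0&0&2\chi_{12}\end{pmatrix}>0.
\end{equation}
We also define
\begin{equation}
D_{ij}=\frac{1}{4\pi\sqrt{\det(M_i+M_j)}},\qquad
D=\mathrm{diag}(D_{11},D_{22},D_{12}).
\end{equation}
The arrays $G$ and $\tilde G$ below act as diagonal matrices in the same way.

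Let $\bar\mu$ be the chemical potential, $\mu_j=\bar\mu-E_j$, and
$\mu=\max(\mu_1,\mu_2)>0$. The renormalized two-mode functional is
\begin{equation}
\cE(z)=-\sum_j\mu_j|z_j|^2+\frac12\la z^{(2)},\Gamma z^{(2)}\ra,\qquad
\Gamma=\Bigl[(g\hat\chi)^{-1}+D\ln\frac1\mu\Bigr]^{-1}.
\label{E}
\end{equation}
Its natural scales are
\begin{equation}
u=\Bigl(\frac1g+\ln\frac1\mu\Bigr)^{-1},\qquad \rho_0=\frac\mu u .
\end{equation}
We have $cu\le\Gamma\le Cu$, and $u\to0$ as $\mu\to0$ whatever $g$ is. The
minimizers have $|z|^2\asymp\rho_0$, and the minimum is
$\cE_{\min}\asymp-\mu\rho_0$. Here $\asymp$ means equality up to bounded positive
factors.

To describe the local state, take a union $W$ of supercells and set
$\hat z_j=|W|^{-1}\int_W\vp_j\Psi\,\rd^2\bx$. Regard the band as a subspace of
$L^2$, with all other bands empty. Then the $\sqrt{|W|}\hat z_j$ are two canonical
annihilation operators. Let $Q_W$ be their Husimi distribution, that is, the
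probability measure on $\mathbb{C}^2$ whose moments are the anti-normally ordered
moments of the $\hat z_j$. The departure of $z$ from the minimizers is measured by
\[
\Delta(z)=\min\Bigl\{1,\frac{\cE(z)-\cE_{\min}}{\mu\rho_0}\Bigr\}.
\]

\medskip\noindent\textbf{Theorem.} \textit{Assume (A)--(C). Let first
$L\to\infty$ and then $\mu\to0$, at fixed ratios $\mu_j/\mu$. Let $g\in(0,g_0]$
depend on $\mu$ in an arbitrary way, with $g_0$ any fixed number.}

\textit{(i) The lowest eigenvalue of $H-\bar\mu N$, divided by $L^2$, is
$\cE_{\min}+o(\mu\rho_0)$.}

\textit{(ii) Let a translation-invariant state commuting with $N$ satisfy
$L^{-2}\la H-\bar\mu N\ra=\cE_{\min}+o(\mu\rho_0)$, as does any ground state
averaged over translations and the global phase. Then, with
$n_\bk=\la b^\dagger_\bk b_\bk\ra$,}
\begin{equation}
\frac1{L^2}\sum_\bk n_\bk\min(|\bq|^2,\mu)=o(\mu\rho_0),\qquad
\int\Delta\,\rd Q_W\to0.
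\label{state}
\end{equation}
\textit{Here $W$ is a square of side $r/\sqrt\mu$, rounded up to an even integer,
and $r>0$ is arbitrary but fixed.}
\medskip

The healing length is of order $\mu^{-1/2}$. Thus the Bragg peaks are narrow
compared with its inverse, and over any fixed number of healing lengths the two
amplitudes concentrate on the minimizers of $\cE$. In the proof, $c$ and $C$ are
positive constants that may change from line to line.

We begin with the upper bound. Let $z$ minimize $\cE$, let $\mathcal A$ be the
annulus $\mu\ln(1/\mu)\le|\bq|^2\le1$, and put
\begin{gather}
\tilde G_{ij}=\int_{\mathcal A}\frac{\rd^2\bq}{(2\pi)^2}
\frac1{\bq\cdot(M_i+M_j)\bq}=D_{ij}\Bigl(\ln\frac1\mu-\ln\ln\frac1\mu\Bigr),
\nonumber\\
Y=\bigl[(g\hat\chi)^{-1}+\tilde G\bigr]^{-1}z^{(2)}.
\label{Y}
\end{gather}
Since $u\ln\ln(1/\mu)\to0$, the matrix acting on $z^{(2)}$ is $\Gamma(1+o(1))$,
and $|Y|=O(\mu)$. Displace the modes $\bK_j$ by $Lz_j$. For $\bq\in\mathcal A$
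prescribe
\begin{equation}
\la b_{\bK_i+\bq}\,b_{\bK_j-\bq}\ra=-\frac{Y_{ij}}{\bq\cdot(M_i+M_j)\bq}.
\end{equation}
These numbers form a symmetric matrix $P$. They are realized by a product of
one-mode squeezed vacua in the Takagi basis of $P$. A squeezed mode with pair
amplitude $p$ has occupation $n$ with $n(n+1)=|p|^2$. Hence the one-body density
matrix of the fluctuations is block diagonal in $\bq$ and is at most $PP^\dagger$.

As $L\to\infty$, the density of the fluctuations therefore obeys
\[
\rho_d(\bx)\le C|Y|^2\int_{\mathcal A}|\bq|^{-4}\rd^2\bq
=O\bigl(\mu/\ln(1/\mu)\bigr).
\]
By (A) and the symmetry of $Y$, their one-body energy per cell is at most
\begin{equation}
\sum_{ij}|Y_{ij}|^2\int_{\mathcal A}\frac{\rd^2\bq}{(2\pi)^2}
\frac{\bq\cdot M_i\bq}{[\bq\cdot(M_i+M_j)\bq]^2}+O(\mu^2)
=\frac12\la Y,\tilde GY\ra+O(\mu^2).
\end{equation}
Wick's theorem gives
$\la\Psi^{\dagger2}\Psi^2\ra=|\la\Psi^2\ra|^2+4|\la\Psi\ra|^2\rho_d+2\rho_d^2$.
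The last two terms contribute $o(\mu\rho_0)$ to the energy, because $g\le g_0$. By
(B), replacing $\vp_{\bK_i+\bq}\vp_{\bK_j-\bq}$ with $\vp_i\vp_j$ costs $O(|\bq|)$
uniformly in $\bx$. Therefore
\[
\la\Psi^2\ra=w\cdot(z^{(2)}-\tilde GY)+O(\mu)=w\cdot(g\hat\chi)^{-1}Y+O(\mu),
\]
and this term contributes $\frac12\la Y,(g\hat\chi)^{-1}Y\ra+O(\mu^2)$. Add the
contributions, including $-\sum_j\mu_j|z_j|^2$ from the condensate, and use
Eq.~(\ref{Y}) and $\mu^2=u\mu\rho_0$. The total is $\cE_{\min}+o(\mu\rho_0)$.

The lower bound takes three steps: a reduction to one box, an operator inequality
that produces $\Gamma$, and control of the particle number in the box. It involves
a large constant $A$ and small parameters $\eta$ and $\delta$, chosen in this order
before $\mu\to0$. The constants $c,C$ do not depend on $\eta$ or $\delta$, while
$c_\eta,C_\eta$ may depend on $\eta$.

The first step needs a box adapted to both mass tensors. Two positive quadratic
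forms can be diagonalized together, so the limits of the $M_j$ can be written as
$\sum_{\nu=1,2}m_{j\nu}\bv_\nu\bv_\nu^T$ with $m_{j\nu}>0$. For a large number
$\lambda=\lambda(\eta)$, let $\ba_\nu$ be a point of $(2\mathbb{Z})^2$ nearest to
$\lambda\bv_\nu$, and put
\[
t_{j\nu}=(1-3\eta)\frac{m_{j\nu}}{\lambda^2},\qquad
\tilde M_j=\sum_\nu t_{j\nu}\ba_\nu\ba_\nu^T .
\]
Then $\tilde M_j$ is as close as we wish to $(1-3\eta)M_j$. Let $\cC$ be a union of
supercells that is a fundamental domain for $\mathbb{Z}\ba_1+\mathbb{Z}\ba_2$. The
box $B$ is the union of the cells $\cC_y=\cC+y_1\ba_1+y_2\ba_2$ with
$y\in\{1,\dots,\ell\}^2$, where
$\ell=\lceil\lambda^{-1}\sqrt{\delta/\mu}\,\rceil$. Thus
$|B|\asymp(\lambda\ell)^2\asymp\delta/\mu$.

The functions $e_{jy}=|\cC|^{-1/2}\vp_j1_{\cC_y}$ are orthonormal. Let $\Pi$
project on their span. For a function $f$ on $B$ write $\psi_j(y)=\la e_{jy},f\ra$
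and define the forms
\begin{gather}
T(f)=\sum_{j,\nu}t_{j\nu}\sum_y|\psi_j(y+\hat\nu)-\psi_j(y)|^2,\nonumber\\
R(f)=\|(1-\Pi)f\|^2_{H^2},\qquad N_j(f)=\sum_y|\psi_j(y)|^2 .
\end{gather}
Only bonds inside $B$ enter $T$, and the squared $H^2$ norm is summed over the
supercells. For both $j$, the form $T$ is diagonalized by the same real discrete
cosines, with eigenvalues
\[
\ve_{jp}=\sum_\nu t_{j\nu}(2-2\cos p_\nu),\qquad
p\in\frac\pi\ell\{0,\dots,\ell-1\}^2 .
\]
The $p=0$ modes are $\vp_j1_B/\sqrt{|B|}$. Let $N_0$ and $N_+$ project on the modes
with $p=0$ and $p\neq0$, respectively. Denote the smallest nonzero eigenvalue by
$4\sigma$, so that $\sigma\asymp1/|B|\asymp\mu/\delta$. We claim that for small
$\mu$ and all $\bk$
\begin{gather}
|B|\,[E(\bk)-\bar\mu]\ge h(\vp_\bk)+c|B|\min(|\bq|^2,\mu),\label{one}\\
h\equiv T-\sigma N_++2c_\eta R-\sum_j\mu_jN_j .\nonumber
\end{gather}

Take $\bk=\bK_1+\bq$; the other valley is treated alike. For $f=\vp_\bk$ we have
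$\psi_j(y)=|\cC|^{1/2}F_je^{i\bq\cdot(y_1\ba_1+y_2\ba_2)}$, where $F_j$ is the mean
of $\vp_j\vp_\bk$ over $\cC$. The means over different supercells differ only by
phases. Hence $|F_1|\le1$ and, by (B), $|F_2|\le C|\bq|$. It follows that
\[
\frac{T(\vp_\bk)}{|B|}\le\min\Bigl(\bq\cdot\tilde M_1\bq,\frac C{\lambda^2}\Bigr)
+\frac{C|\bq|^2}{\lambda^2}\le(1-2\eta)\,\ve(\bk)
\]
for large $\lambda$. The last inequality uses the expansion in (A) for $|\bq|$
below an $\eta$-dependent threshold, and $\ve\ge c|\bq|^2$ above it.

On each $\cC_y$, the function $\vp_\bk$ is a phase times $\vp_1$, up to an error of
$H^2$ norm at most $C_\eta|\bq|$. Thus $R(\vp_\bk)\le C_\eta|B||\bq|^2$, and
consequently $1-|F_1|^2\le C_\eta|\bq|^2$. For small $c_\eta$ and $\mu$ we obtain
\[
\Bigl(T+2c_\eta R-\sum_j\mu_jN_j\Bigr)(\vp_\bk)
\le|B|\,[E(\bk)-\bar\mu-\eta\ve(\bk)].
\]
It remains to show that
$\sigma N_+(\vp_\bk)+\eta|B|\ve(\bk)\ge c|B|\min(|\bq|^2,\mu)$. For
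$|\bq|\ge c_\eta$ the second term suffices once $\mu$ is small. For smaller $|\bq|$
we have $|F_1|^2\ge1/2$ and $|\bq\cdot\ba_\nu|\le\pi$, so that
\[
N_+(\vp_\bk)\ge\frac{|B|}2\Bigl(1-\prod_\nu\Bigl|\frac1\ell\sum_{m=1}^\ell
e^{im\bq\cdot\ba_\nu}\Bigr|^2\Bigr)\ge c|B|\min(1,\lambda^2\ell^2|\bq|^2).
\]
Since $\sigma\asymp(\lambda\ell)^{-2}\ge c\mu$, Eq.~(\ref{one}) follows.

From now on the same letters denote the second quantized forms. In a
translation-invariant state the one-body density matrix is diagonal in $\bk$, and
the interaction energy density is periodic. Summing Eq.~(\ref{one}) with the weights
$n_\bk$ gives
\begin{gather}
\frac{\la H-\bar\mu N\ra}{L^2}\ge\frac{\la H_B\ra}{|B|}
+\frac c{L^2}\sum_\bk n_\bk\min(|\bq|^2,\mu),\label{loc}\\
H_B=h+U_B,\qquad U_B=\frac g2\int_B\Psi^{\dagger2}\Psi^2 .\nonumber
\end{gather}
Here $H_B$ is a number-conserving form on the Fock space over $L^2(B)$. Its domain
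consists of the wave functions that are piecewise $H^2$ in each variable
separately. The contact term is well defined there, because Sobolev's inequality in
the first variable gives
\begin{equation}
\int_B|F(\bx,\bx)|^2\rd^2\bx\le C\int_B\|F(\cdot,\bx')\|^2_{H^2}\rd^2\bx'.
\label{sob}
\end{equation}

For the second step put $T'=T-2\sigma N_+$. Its eigenvalues for $p\ne0$ are
$\ve'_{jp}=\ve_{jp}-2\sigma\ge2\sigma$. Define
\begin{equation}
G_{ij}=\frac1{|B|}\sum_{p\ne0}\frac1{\ve'_{ip}+\ve'_{jp}}
=\frac{\ln\ell}{2\pi\sqrt{\det(\tilde M_i+\tilde M_j)}}+O(1).
\label{G}
\end{equation}
The error is bounded by $C_\eta$. To see this, note that the shift by $\sigma$
changes $G_{ij}$ by at most a constant times the convergent sum
$\sum_{m\in\mathbb{Z}^2\setminus0}|m|^{-4}$. Then compare the remaining sum with an
integral and use $\det(\tilde M_i+\tilde M_j)=|\cC|^2\prod_\nu(t_{i\nu}+t_{j\nu})$.

Let $a_{jp}$ annihilate the cosine modes. For the box $B$ we have
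$\hat z_j=a_{j0}/\sqrt{|B|}$; let $\hat Z$ be the array $\hat z_i\hat z_j$. The key
inequality, valid in the sector with any number $n$ of particles, is
\begin{equation}
T'+c_\eta R+U_B\ge\frac{|B|}2\,
\hat Z^\dagger\bigl[(g\hat\chi)^{-1}+G+C_\eta n\bigr]^{-1}\hat Z .
\label{key}
\end{equation}

It is trivial for $n<2$. Otherwise take a normalized $n$-particle vector $\Phi$ and
define the array of $(n-2)$-particle vectors
\[
Z=\hat\chi^{-1}\frac1{|B|}\int_Bw(\bx)\Psi(\bx)^2\Phi\,\rd^2\bx .
\]
The function $w\cdot Z$ is the orthogonal projection of $\Psi^2\Phi$ on the span of
the components of $w$. By Bessel's inequality,
\begin{equation}
\la U_B\ra\ge\frac{|B|}2\la Z,g\hat\chi Z\ra .
\label{b1}
\end{equation}
Let $a_{jy}$ annihilate $e_{jy}$ and set $\Psi_\Pi=\sum_{jy}e_{jy}a_{jy}$. The
contribution of $\Psi_\Pi^2$ to $Z_{ij}$ is $|B|^{-1}\sum_ya_{iy}a_{jy}\Phi$. The
cosines are real and common to both valleys, so this equals
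$|B|^{-1}\sum_pa_{ip}a_{jp}\Phi$. Hence
\begin{equation}
Z=\hat Z\Phi+Z^++Z^r,\qquad Z^+_{ij}=\frac1{|B|}\sum_{p\ne0}a_{ip}a_{jp}\Phi,
\label{split}
\end{equation}
where $Z^r$ is the contribution of $\Psi^2-\Psi_\Pi^2$.

To bound $Z^r$, note that $(\Psi^2-\Psi_\Pi^2)\Phi$ is $\sqrt{n(n-1)}$ times
$(1-\Pi\otimes\Pi)\Phi$ with its first two arguments set equal. Write
$1-\Pi\otimes\Pi=(1-\Pi)\otimes1+\Pi\otimes(1-\Pi)$, and apply Eq.~(\ref{sob}) in
the variable that carries $1-\Pi$. Each variable carries a share $\la R\ra/n$ of
$\la R\ra$. With Bessel's inequality this gives $|B|\|Z^r\|^2\le Cn\la R\ra$, that
is,
\begin{equation}
c_\eta\la R\ra\ge\frac{|B|}2\frac{\|Z^r\|^2}{C_\eta n}.
\label{b2}
\end{equation}

To bound $Z^+$, let $X_{ij}$ be any symmetric array of $(n-2)$-particle vectors and
put $\theta_{ijp}=\ve'_{ip}/(\ve'_{ip}+\ve'_{jp})$. Since
$\theta_{ijp}+\theta_{jip}=1$,
\[
|B|\la X,Z^+\ra=2\sum_{p\ne0}\sum_i
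\Bigl\la\sum_j\theta_{ijp}a^\dagger_{jp}X_{ij},\,a_{ip}\Phi\Bigr\ra .
\]
For any vectors $\Xi_j$, the commutation relations give
\[
\Bigl\|\sum_ja^\dagger_{jp}\Xi_j\Bigr\|^2
=\sum_j\|\Xi_j\|^2+\sum_{j,j'}\la a_{j'p}\Xi_j,a_{jp}\Xi_{j'}\ra
\le\sum_j\la\Xi_j,(1+\hat n_p)\Xi_j\ra,
\]
where $\hat n_p=\sum_ja^\dagger_{jp}a_{jp}$. The Cauchy--Schwarz inequality with
the weights $\ve'_{ip}$ then yields
\begin{align*}
|B|^2|\la X,Z^+\ra|^2&\le4\la T'\ra\sum_{ij}\|X_{ij}\|^2
\Bigl[\sum_{p\ne0}\frac{\ve'_{ip}}{(\ve'_{ip}+\ve'_{jp})^2}+\frac n{2\sigma}\Bigr]\\
&\le2|B|\la T'\ra\,\la X,(G+Cn)X\ra .
\end{align*}
The second line uses symmetrization in $i,j$ and $1/\sigma\le C|B|$. The choice
$X=(G+Cn)^{-1}Z^+$ gives
\begin{equation}
\la T'\ra\ge\frac{|B|}2\la Z^+,(G+Cn)^{-1}Z^+\ra .
\label{b3}
\end{equation}
For positive matrices $P_m$, the Cauchy--Schwarz inequality implies
\[
\sum_m\la X_m,P_m^{-1}X_m\ra\ge
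\Bigl\la\sum_mX_m,\Bigl(\sum_mP_m\Bigr)^{-1}\sum_mX_m\Bigr\ra .
\]
Add Eqs.~(\ref{b1}), (\ref{b2}) and (\ref{b3}), and apply this to the three vectors
$Z$, $-Z^r$ and $-Z^+$. Their sum is $\hat Z\Phi$ by Eq.~(\ref{split}). This proves
Eq.~(\ref{key}).

For the third step let $n_*=\lceil A\rho_0|B|\rceil\asymp A\delta/u$ with $A\ge1$,
and take $\delta$ so small that $C_\eta A\delta\le\eta$. Recall that
$\Gamma^{-1}\ge c/u\to\infty$, and that $\ln\ell=\frac12\ln(1/\mu)+O(1)$ at fixed
$\eta$ and $\delta$. For $n\le n_*$ and small $\mu$, the bracket in Eq.~(\ref{key})
is therefore at most $(1+C\eta)\Gamma^{-1}$. The terms $\sigma N_++c_\eta R$ of $h$
are still unused. They absorb the chemical potential of the $p\neq0$ modes and
leave a gap for every particle outside the $p=0$ modes. For $n\le n_*$ we get
\begin{equation}
H_B\ge|B|\Bigl[-\sum_j\mu_j\hat z_j^\dagger\hat z_j
+\frac{1-C\eta}2\hat Z^\dagger\Gamma\hat Z\Bigr]+\frac{c\mu}\delta(n-N_0).
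\label{two}
\end{equation}

Let $e(n)$ be the infimum of $H_B$ in the $n$-particle sector. Since
$\hat Z^\dagger\hat Z=N_0(N_0-1)/|B|^2$, Eq.~(\ref{two}) gives for $n=n_*$
\[
H_B\ge-\mu n_*+\frac{cu}{|B|}N_0(N_0-1)+\frac{c\mu}\delta(n_*-N_0).
\]
If $N_0\ge n_*/2$, the second term is at least $cA\mu n_*$, because
$n_*\to\infty$. Otherwise the third term is at least $c\mu n_*/(2\delta)$. Fixing
$A$ large and then $\delta$ small, we have $e(n_*)\ge\mu n_*$. From here on $C$ may
depend on $A$.

For $n\le n_*$, compare the bracket in Eq.~(\ref{two}) with $\int\cE\,\rd Q_B$.
Restoring the coefficient of the quartic term costs
$C\eta un_*^2/|B|^2\le C\eta\mu\rho_0$. Passing from normal to anti-normal order
costs $C(\mu/|B|+un_*/|B|^2)\le C(u/\delta)\mu\rho_0=o(\mu\rho_0)$. Since
$\cE\ge\cE_{\min}+\mu\rho_0\Delta$, every state in such a sector obeys
\begin{equation}
\frac{\la H_B\ra}{|B|}\ge\cE_{\min}
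+\mu\rho_0\Bigl(\int\Delta\,\rd Q_B-C\eta\Bigr).
\label{box}
\end{equation}

Dropping the nonnegative interaction between two groups of particles shows that
$e(n+n')\ge e(n)+e(n')$. For $n>n_*$, split off groups of $n_*$ particles until at
most $n_*$ remain. At least one group is split off, and each contributes at least
$\mu n_*\ge\mu\rho_0|B|$. As $\Delta\le1$, Eq.~(\ref{box}) holds in these sectors
too. The same argument shows that $e(n)$ grows at least linearly in $n$, so that
ground states and Gibbs states of $H-\bar\mu N$ exist.

Insert Eq.~(\ref{box}) into Eq.~(\ref{loc}) and let $\mu\to0$ and then $\eta\to0$.
Together with the upper bound, this proves (i) and the first relation in
Eq.~(\ref{state}). For the states in (ii) it also gives
$\limsup\int\Delta\,\rd Q_B\le C\eta$.

To pass from $B$ to $W$, keep $\eta$, $\delta$ and $r$ fixed, and allow the
constants to depend on them. The annihilation operators of the two regions have a
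joint Husimi distribution with marginals $Q_B$ and $Q_W$. The means of
$\vp_j\vp_\bk$ over $B$ and over $W$ differ by at most $C\min(1,|\bq|/\sqrt\mu)$,
because both regions lie within a distance $C/\sqrt\mu$ of the origin. Thus the
mean of $|z^B-z^W|^2$ in the joint distribution is at most
\[
\frac C{L^2}\sum_\bk n_\bk\min\Bigl(1,\frac{|\bq|^2}\mu\Bigr)
+\frac C{|B|}+\frac C{|W|}=o(\rho_0).
\]
The function $\Delta$ is uniformly Lipschitz in $z/\sqrt{\rho_0}$. Hence
$\int\Delta\,\rd Q_W-\int\Delta\,\rd Q_B\to0$. Since $\eta$ is arbitrary, the proof
is complete.

The state diagram now follows from minimizing $\cE$. With $\rho_j=|z_j|^2$ and the
relative phase $\phi$,
\begin{equation}
\cE=-\sum_j\mu_j\rho_j+\frac12(\Gamma_{11}\rho_1^2+\Gamma_{22}\rho_2^2)
+(\Gamma_{33}+\Gamma_{12}\cos2\phi)\rho_1\rho_2 .
\end{equation}
Whenever the limiting minimizers share the same $\rho_j/\rho_0$, these are also the
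limits of the true valley densities in units of $\rho_0$. This follows from (i) and
the concavity of the ground-state energy in $\mu_j$. The off-diagonal entry of
$\Gamma^{-1}$ is negative, so $\Gamma_{12}>0$ and $\phi=\pm\pi/2$ is always
preferred. A minimizer that populates both valleys requires
$\Gamma_{33}-\Gamma_{12}\le\sqrt{\Gamma_{11}\Gamma_{22}}$.

At fixed $g$, however, $\Gamma\ln(1/\mu)\to D^{-1}$. The strict concavity of
$\ln\det$ gives
\[
\det(M_1+M_2)>\sqrt{\det(2M_1)\det(2M_2)}\qquad\text{if }M_1\ne M_2,
\]
so the requirement fails. \textit{For every fixed $g>0$ and $M_1\neq M_2$, the gas
is locally polarized in one valley as $\mu\to0$, even when $E_1=E_2$.} For an
isotropic valley with $M_j=1$, the energy of a polarized state of density $\rho$
reduces to the known $4\pi\rho^2/|\ln\rho|$ \cite{LY2}.

The whole crossover is explicit near the symmetric lattice, where a reflection
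exchanges the valleys. There $\chi_{11}=\chi_{22}=\chi$ and
$\det M_1=\det M_2=\tau^2$. The parameters are
\begin{equation}
\Lambda=\frac{\chi_{12}}\chi<1,\qquad
\kappa=\frac{\sqrt{\det(M_1+M_2)}}{2\tau}\ge1,\qquad
s=\frac{g\chi}{8\pi\tau}\ln\frac1\mu ,
\end{equation}
with $\kappa=1$ only if $M_1=M_2$. The eigenvectors of $\Gamma$ are $(1,\pm1,0)$
and $(0,0,1)$. Its eigenvalues, in units of $g\chi$, are
\begin{equation}
\Gamma_\pm=\frac{1\pm\Lambda}{1+(1\pm\Lambda)s},\qquad
\Gamma_0=\frac{2\Lambda}{1+2\Lambda s/\kappa}.
\end{equation}
As in Ref. \cite{S}, introduce the imbalance $\zeta=(\rho_1-\rho_2)/\rho$ and the
asymmetry $\gamma=(E_1-E_2)/(g\chi\rho)$, where $\rho=\rho_1+\rho_2$. Then
\begin{equation}
\cE=-\frac{\mu_1+\mu_2}2\rho+\frac{g\chi\rho^2}4\Bigl[\Gamma_-+\Gamma_0
+2\gamma\zeta+\gamma_c\zeta^2+(\Gamma_+-\Gamma_-)(1-\zeta^2)\cos^2\phi\Bigr].
\label{cl}
\end{equation}
The coefficient $\gamma_c=\Gamma_+-\Gamma_0$ is
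\begin{equation}
\gamma_c=\frac{(1-\Lambda)(1-s/s_*)}{[1+(1+\Lambda)s][1+2\Lambda s/\kappa]},
\qquad
s_*=\frac{1-\Lambda}{2\Lambda(1+\Lambda)}\,\frac\kappa{\kappa-1}.
\label{gc}
\end{equation}

Every minimizer of $\cE$ minimizes the bracket in Eq.~(\ref{cl}) at its own
density. Since $\Gamma_+>\Gamma_-$, there are three regions:
\begin{center}
\begin{tabular}{lll}
\hline\hline
Parameters & State & Order parameter\\
\hline
$s<s_*$, $|\gamma|<\gamma_c$ & chiral, $C_\pi$ &
$\zeta=-\gamma/\gamma_c$, $\phi=\pm\pi/2$\\
$s<s_*$, $|\gamma|\ge\gamma_c$\quad{} & one valley, $B_{1,2}$\quad{} &
$\zeta=-\mathrm{sgn}\,\gamma$\\
$s>s_*$ & one valley, $B_{1,2}$ &
$\zeta=-\mathrm{sgn}\,\gamma$; both signs at $\gamma=0$\\
\hline\hline
\end{tabular}
\end{center}
On the lines $|\gamma|=\gamma_c$ the imbalance is continuous and its slope jumps,
so these transitions are of second order. The two lines meet at $\gamma=0$,
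$s=s_*$, where all values of $\zeta$ are degenerate. From that point a first-order
line runs along $\gamma=0$, and across it $\zeta$ jumps from $1$ to $-1$.

At $s=0$, Eq.~(\ref{cl}) is the classical Hamiltonian of Ref. \cite{S}, and
$\gamma_c=1-\Lambda$. (The borderline is printed there as $\Lambda=1+|\gamma|$, but
the imbalance given there also implies $|\gamma|=1-\Lambda$.) For $s>0$ the
cross-density and pair-tunneling couplings are no longer tied by one parameter
$\Lambda$.

We next relate these parameters to actual lattices, using the usual approximate
estimates. No symmetry forces $M_1=M_2$, because the reflection interchanges the
longitudinal and transverse masses. In the nearly free limit of the bi-partite
lattice, the $\vp_j$ are orthogonal standing waves and $\Lambda\to2/3$. The band
curvature normal to the zone edge diverges while the tangential one stays finite,
so $\kappa\to\infty$ and $s_*\to3/20$. In a deep simple square lattice with
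harmonic wells, $\Lambda=1/3$ and
$\kappa=(t_\parallel+t_\perp)/(2\sqrt{t_\parallel t_\perp})$, where $t_\parallel$
and $t_\perp$ are the magnitudes of the two $p$-orbital hoppings. This gives
$s_*=3\kappa/[4(\kappa-1)]$.

In terms of the scattering length $a_s$, the transverse oscillator length $a_z$ and
the geometric mean effective mass $m^*$,
\[
s=\chi\,\frac{m^*}m\,\frac{a_s}{\sqrt{2\pi}\,a_z}\ln\frac1\mu .
\]
The parameters adopted in Ref. \cite{S} have $a_s/a_z<10^{-4}$. They lie at
$s\approx0$, in agreement with the observed chirality. Reaching $s_*$ calls for
tight transverse confinement or a larger scattering length. The signature would be
a local imbalance at $\gamma=0$ that changes from one peak at $\zeta=0$ to two
peaks at $\zeta=\pm1$.

Two comments on the scope are in order. First, statement (ii) also holds for the
Gibbs state at any temperature $\Theta=o(\sqrt{\mu\rho_0})$, a range that includes
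$\Theta\gg\mu$. To see this, split off
$\eta\sum_\bk[\ve(\bk)+\mu]b^\dagger_\bk b_\bk$ from $H-\bar\mu N$. The remainder
satisfies (A)--(C) with parameters changed by a relative amount $O(\eta)$. By (i)
and the Gibbs variational principle, the grand potential per cell obeys
\[
f(\Theta)\ge\cE_{\min}-C\eta\mu\rho_0-C\Theta^2/\eta .
\]
It is also at most the ground-state value. Hence both $f(\Theta)$ and $f(2\Theta)$
equal $\cE_{\min}+o(\mu\rho_0)$. The thermal value of $L^{-2}\la H-\bar\mu N\ra$ is
at most $2f(\Theta)-f(2\Theta)$, so the hypothesis of (ii) is met.

Second, the results are asymptotic, and the orders of the transitions refer to the
limiting energy. We do not prove that the singularities persist at a fixed $\mu>0$,
nor that the order extends to infinite distance. For $\kappa=1$ and $s\to\infty$
the competing states are degenerate to leading order, and the theorem does not
decide between them. As in Ref. \cite{S}, the restriction to the second band is
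part of the model, so decay to the lowest band is not addressed.

To summarize, the full second-band Hamiltonian (\ref{H}) reduces in the
thermodynamic limit to the two-mode functional (\ref{E}), uniformly from the
mean-field regime to the dilute regime. The chiral state and its second-order
transitions survive for $s<s_*$, with the borderline (\ref{gc}). For $s>s_*$ the
mismatch of the valley mass tensors removes the chiral state and leaves a
first-order transition between the two real condensates.

\end{document}
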